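\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\ch}{ch}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\title{Bergman Kernels of Arbitrary Rank on Compact K\"ahler Manifolds}
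\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a Hermitian holomorphic vector bundle over a compact K\"ahler manifold. Suppose that its curvature is Griffiths-positive of size $k$ and varies slowly at the scale $k^{-1/2}$. We prove that the Bergman function of $V$ has a complete asymptotic expansion with universal coefficients, and that all constants are independent of $V$ and of its rank. In particular, Kim's expansion for $\Sym^k E$ on a curve holds in every dimension, for smooth metrics, with no loss in the $C^p$ norms, and uniformly over all Schur functors of $E$. We compute the first two coefficients and show that neither the positivity nor the slow variation can be dropped.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, with the measure $d\mu=\omega^n/((2\pi)^n n!)$. Let $V$ be a holomorphic vector bundle over $X$ with a smooth Hermitian metric, and let $s_1,\dotsc,s_d$ be an $L^2$-orthonormal basis of $H^0(X,V)$. The Bergman kernel and the Bergman function of $V$ are
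\[
K_V(y,x)=\sum_{i=1}^d\langle\,\cdot\,,s_i(x)\rangle\, s_i(y)\in\Hom(V_x,V_y),\qquad B_V(x)=K_V(x,x)\in\End(V_x).
\]

The classical case is $V=V_0\otimes L^k$, where $L$ is a positive line bundle and $V_0$ is fixed. Following Tian \cite{Tian}, Catlin \cite{Cat} and Zelditch \cite{Z} showed that $B_V$ has a complete expansion in the powers $k^{n-j}$, valid in every $C^p$ norm. Other proofs, and formulas for the coefficients, are given by Lu \cite{Lu}, Wang \cite{W}, Dai, Liu, and Ma \cite{DLM}, and Berman, Berndtsson, and Sj\"ostrand \cite{BBS}. The powers $L^k$ have since been replaced by sequences of line bundles whose normalized curvatures converge \cite{CLMM,LMMW}. In these results the rank is fixed and the dominant part of the curvature is scalar. The same is true of the bundles $\Sym^iE\otimes(\det E)^k$, with $i$ bounded, that appear in \cite{KR}.

Kim \cite{Kim} considered $V=\Sym^kE$ for a Griffiths-positive bundle $E$, where both features are lost. When $X$ is a curve and the metrics are real analytic, it is shown there that
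\begin{equation}\label{eq:Kim}
B_{\Sym^kE}=b_{k,0}\,k+\dotsb+b_{k,N}\,k^{1-N}+O(k^{p-N}),\qquad \|b_{k,j}\|_{C^p}=O(k^p),
\end{equation}
with the remainder measured in $C^p$. Symmetric powers can also be studied through the projectivization of $E$ and Toeplitz operators on its fibers. This is the approach to analytic torsion and direct images in \cite{BV,P,MZ}. A related pseudodifferential calculus, uniform over the irreducible representations of a fixed compact group, is developed in \cite{CL}.

We show that an expansion of this kind requires no group, no fibration, and no relation between the bundles for different $k$. Bounds on the curvature are enough. Write $F$ for the Chern curvature of $V$, and set
\[
\Theta=\ii F,\qquad D=\frac{\Theta^n}{\omega^n}\in C^\infty(X,\End V).
\]
Write $\nabla$ for the connection induced by the Chern and Levi-Civita connections, and $\Rm$ for the curvature of $\omega$. Endomorphisms are always measured in operator norm, and $\End V$-valued tensors by the largest operator norm of their values on unit tangent vectors. The inequality $\Theta\geq k\omega$ is meant in the sense of Griffiths: $\sum F_{i\bar j}\xi_i\bar\xi_j\geq k|\xi|^2\Id$. Fix constants $C_0,C_1,\dotsc$, and consider the condition
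\begin{equation}\label{eq:hyp}
|\nabla^aF|\leq C_a\,k\,\ell^a\quad\text{for all }a\geq0,
\end{equation}
where $k>0$ and $\ell\geq1$ are real numbers. The small parameter is $\eps=\ell/\sqrt k$.

\begin{thm}\label{thm:main}
There is $\eps_0>0$ with the following property. Let $V$ be a Hermitian holomorphic vector bundle of any rank that satisfies $\Theta\geq k\omega$ and \eqref{eq:hyp} with $\eps\leq\eps_0$. Then $D\geq\frac12k^n\Id$, and there are smooth sections $b_0,b_1,\dotsc$ of $\End V$ such that, for all $N,p\geq0$,
\[
|\nabla^pb_N|\leq C\,k^n\eps^{2N}\ell^p\qquad\text{and}\qquad
\bigl|\nabla^p(B_V-b_0-\dotsb-b_N)\bigr|\leq C\,k^n\eps^{2N+2}\ell^p .
\]
The constants $\eps_0$ and $C$ depend only on $(X,\omega)$ and finitely many of the $C_a$, and $C$ also on $N$ and $p$.

Each $b_j$ is a $U(n)$-invariant noncommutative polynomial, depending only on $n$ and $j$, in $D^{-1}$ and the components of $\nabla^aF$ and $\nabla^a\Rm$. It is homogeneous of degree $n-j$ in $F$, where $D^{-1}$ has degree $-n$. The first two are
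\begin{equation}\label{eq:b01}
b_0=\frac{\Theta^n}{\omega^n},\qquad
b_1=\frac n2\,\frac{\bigl(\Ric_\omega+\ii\,\nabla^{1,0}(D^{-1}\nabla^{0,1}D)\bigr)\wedge\Theta^{n-1}}{\omega^n}.
\end{equation}
\end{thm}

The case $\ell=1$ has the following consequence.

\begin{cor}\label{cor:sym}
Let $E$ be a holomorphic vector bundle over $X$ with a smooth Griffiths-positive metric. Let $V_k$ be $\Sym^kE$, or $E^{\otimes k}$, or a Schur power $S_\lambda E$ with $|\lambda|=k$, or any other parallel subbundle of $E^{\otimes k}$. For large $k$ put $b_{k,j}=k^{j-n}b_j(V_k)$. Then, for all $N,p\geq 0$,
\[
B_{V_k}=b_{k,0}\,k^n+\dotsb+b_{k,N}\,k^{n-N}+O(k^{n-N-1}),\qquad\|b_{k,j}\|_{C^p}=O(1),
\]
with the remainder measured in $C^p$. The estimates are uniform in the choice of $V_k$.
\end{cor}

For $n=1$ and $V_k=\Sym^kE$, this removes the analyticity assumption and both factors $k^p$ from \eqref{eq:Kim}. The remainder is then of the same order as for powers of a line bundle. When $n=1$, \eqref{eq:b01} agrees with the formulas of \cite{Kim} up to the order of the factors, which affects only later coefficients.

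Both assumptions of Theorem \ref{thm:main} are needed.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item For each $c>0$ there are $c',\eps_1>0$, depending only on $c$, $(X,\omega)$, and the $C_a$, such that the following holds. If $V$ satisfies \eqref{eq:hyp} with $\eps\leq\eps_1$, and $B_V(x)\geq ck^n\Id$, then $\Theta\geq c'k\omega$ at $x$. In particular, a smooth metric on a bundle $E$ is Griffiths-positive if and only if $B_{\Sym^kE}\geq ck^n\Id$ for some $c>0$ and all large $k$.
\item On an abelian surface there are constants $c>0$ and $C_a$, and rank two bundles $V$ with $k$ arbitrarily large, that satisfy $\Theta\geq k\omega$ and \eqref{eq:hyp} with $\ell=\sqrt k$, but have $\sup|B_V-b_0|\geq ck^2$.
\end{enumerate}
\end{thm}

Thus, for $\ell=k^\delta$, the expansion holds whenever $0\leq\delta<1/2$, and its leading term can already fail at $\delta=1/2$. We do not try to minimize the number of $C_a$ on which $C$ depends.

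The proof of Theorem \ref{thm:main} has the same outline as \cite{BBS} and \cite{Kim}: we find a local reproducing kernel, correct it by negligible amplitudes, and apply H\"ormander's estimate. In place of an analytic phase we use the Ricci identity, which shows that the components of $F$ and of its derivatives commute up to a relative error $\eps^2$. The reproducing kernel comes from the weighted integral formulas of Berndtsson and Andersson \cite{BA,A}, with a matrix-valued weight built from the curvature; see \cite{GSS} for other bundle-valued weights. No step sums over a frame of $V$, which is why the rank does not appear. The formulas \eqref{eq:b01} are proved in Appendix \ref{app:b}.

\section{The Curvature Algebra}\label{sec:alg}

Sections \ref{sec:alg}--\ref{sec:neg} are local. Let $0<\eps\leq1$, and equip the ball $\Omega=\{w\in\mathbb C^n:|w|<\eps^{-1/2}\}$ with the form $\omega_0=\ii\sum dw_j\wedge d\bar w_j$ and its measure $d\mu_0$. Let $W$ be a Hermitian holomorphic vector bundle over $\Omega$, with curvature $F=\sum F_{i\bar j}\,dw_i\wedge d\bar w_j$.

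For a letter $\nu\in\{1,\dotsc,n,\bar1,\dotsc,\bar n\}$, let $w_\nu$, $\partial_\nu$, and $\nabla_\nu$ be the corresponding coordinate, derivative, and covariant derivative. For a word $I$ in these letters, $w^I$ and $\nabla_I$ denote the corresponding products. We regard each $F_{i\bar j}$ as a section of $\End W$ and assume that
\begin{equation}\label{eq:loc1}
|\nabla_IF_{i\bar j}|\leq C_{|I|}\,\eps^{|I|}\quad\text{on }\Omega .
\end{equation}
Put $A_{i\bar j;I}=\nabla_IF_{i\bar j}(0)$ and $A_{i\bar j}=F_{i\bar j}(0)$, and set
\[
A=A(w)=\sum A_{i\bar j}w_i\bar w_j,\qquad
D=\frac1{n!}\sum_{\sigma,\tau\in S_n}\sgn(\sigma\tau)\,A_{\sigma(1)\overline{\tau(1)}}\dotsm A_{\sigma(n)\overline{\tau(n)}} .
\]
So $D$ is the value of $\Theta^n/\omega_0^n$ at the origin. Unless stated otherwise, we also assume that
\begin{equation}\label{eq:loc2}
A(w)\geq\tfrac12|w|^2\Id,\qquad D\text{ is invertible},\qquad |D^{-1}|\leq4 .
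\end{equation}
Constants may depend on $n$, on the order of an expansion, and on finitely many $C_a$. They never depend on $\eps$ or $W$.

\begin{defn}
A \emph{universal polynomial} is a polynomial in the commuting variables $w_\nu$ whose coefficients are noncommutative complex polynomials in the symbols $A_{i\bar j;I}$ and $D^{-1}$. We use two gradings:
\[
\begin{array}{c|ccc}
 & A_{i\bar j;I} & D^{-1} & w_\nu\\ \hline
\text{weight} & |I| & 0 & 0\\
\text{dimension} & |I|+2 & -2n & -1
\end{array}
\]
A \emph{universal series} is a formal sum $P=\sum_{m\geq0}P_m$ of universal polynomials of a common dimension, where $P_m$ has weight $m$. We write $P_{<M}=\sum_{m<M}P_m$.
\end{defn}

For a given $W$, a universal polynomial of weight $m$ evaluates to an $\End(W_0)$-valued polynomial whose coefficients are $O(\eps^m)$. We say that one universal polynomial \emph{equals} another if their values agree for every $W$. All constructions below are homogeneous for the dimension.

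\begin{lem}\label{lem:comm}
The commutator of two universal polynomials of weights $m$ and $m'$ equals a universal polynomial of weight $m+m'+2$. If a universal polynomial of weight $m$ becomes zero when the symbols are allowed to commute and $D^{-1}$ is replaced by $1/\det(A_{i\bar j})$, then it equals one of weight $m+2$.
\end{lem}

\begin{proof}
For sections $Y,Y'$ of $\End W$ we have
\begin{equation}\label{eq:Ricci}
[F_{i\bar j},Y]=\nabla_i\nabla_{\bar j}Y-\nabla_{\bar j}\nabla_iY
\end{equation}
and $[\nabla_\nu Y',Y]=\nabla_\nu[Y',Y]-[Y',\nabla_\nu Y]$. By induction, $[\nabla_IF_{i\bar j},Y]$ is a fixed linear combination of the $\nabla_JY$ with $|J|=|I|+2$. This proves the first statement for two symbols $A_{i\bar j;I}$. The general case follows from the Leibniz rule and the identity $[D^{-1},Y]=-D^{-1}[D,Y]D^{-1}$. A polynomial as in the second statement lies in the two-sided ideal generated by the commutators of the symbols and by $DD^{-1}-1$, so the first statement applies.
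\end{proof}

From now on, commutators are rewritten in this way. In particular, $\ad_A$ raises the weight by two.

Trivialize $W$ by parallel transport along rays from the origin. This trivialization is unitary, and $\nabla_\nu=\partial_\nu+\theta_\nu$, where
\begin{equation}\label{eq:gauge}
\theta_{\bar j}=\sum_iw_i\int_0^1tF_{i\bar j}(tw)\,dt,\qquad
\theta_i=-\sum_j\bar w_j\int_0^1tF_{i\bar j}(tw)\,dt .
\end{equation}
Covariant derivatives along a ray are ordinary derivatives. Hence
\begin{equation}\label{eq:Taylor}
F_{i\bar j}(w)=\sum_{|I|<M}\frac{1}{|I|!}A_{i\bar j;I}\,w^I+O(\eps^M|w|^M).
\end{equation}
The Taylor series of $\theta_\nu$ is therefore a universal series, which we also denote by $\theta_\nu$. Its term of weight $m$ has degree $m+1$ in the variables $w_\nu$. The terms of weight zero of $\theta_{\bar j}$ and $\theta_j$ are $\frac12\partial_{\bar j}A$ and $-\frac12\partial_jA$.

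Our Gaussian is $G=e^{-A/2}$. We write $O_G(\eps^M)$ for a function on $\Omega$ bounded by $C\eps^M(1+|w|)^Ce^{-|w|^2/4}$. Such a function is $O(\eps^M)$ both uniformly and in $L^2$. For a universal series $P$, the notation $Y\sim PG$ means that $Y-P_{<M}G=O_G(\eps^M)$ for every $M$.

\begin{lem}\label{lem:Gauss}
Let $P$ be a universal polynomial of weight $m$. For $0\leq s\leq1$ and $q\geq1$,
\begin{equation}\label{eq:move}
\Bigl|e^{-sA/2}P-\sum_{l<q}\frac{(-s/2)^l}{l!}\ad_A^l(P)\,e^{-sA/2}\Bigr|\leq C\eps^{m+2q}(1+|w|)^Ce^{-s|w|^2/4}.
\end{equation}
Moreover, $\nabla_\nu(PG)\sim(\cL_\nu P)G$, where
\[
\cL_\nu P=\partial_\nu P+\theta_\nu P+P\kappa_\nu,\qquad
\kappa_\nu=-\frac12\sum_{l\geq0}\frac{(-1/2)^l}{(l+1)!}\ad_A^l(\partial_\nu A).
\]
\end{lem}

\begin{proof}
The $q$-th derivative of $t\mapsto e^{-tA/2}Pe^{-(s-t)A/2}$ is $(-\frac12)^qe^{-tA/2}\ad_A^q(P)e^{-(s-t)A/2}$. For $0\leq t\leq s$, \eqref{eq:loc2} and Lemma \ref{lem:comm} bound it by the right side of \eqref{eq:move}. So \eqref{eq:move} is Taylor's formula. Inserting it into Duhamel's formula
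\[
\partial_\nu G=-\frac12\int_0^1e^{-sA/2}(\partial_\nu A)\,e^{-(1-s)A/2}\,ds
\]
gives $\partial_\nu G\sim\kappa_\nu G$. The last claim now follows from \eqref{eq:gauge} and \eqref{eq:Taylor}.
\end{proof}

Note that $\kappa_\nu$ evaluates to the Taylor series of $(\partial_\nu G)G^{-1}$, and that its term of weight $2l$ has degree $2l+1$. Also, by Lemma \ref{lem:comm}, for $1\leq j\leq n$ we have
\begin{equation}\label{eq:Lj}
\cL_jP=\partial_jP-(\partial_jA)P+\text{terms of weight greater than }m .
\end{equation}

\section{Local Reproducing Kernels}

Let $\delta$ be interior multiplication by $2\pi\ii\sum w_j\partial_j$, and put $\cD=\delta-\dbar$. This is an odd derivation of matrix-valued forms, and $\cD^2=0$. Let
\[
U=\sum_{j=1}^nu\wedge(\dbar u)^{j-1},\qquad u=\frac{\partial|w|^2}{2\pi\ii\,|w|^2},
\]
be the Bochner--Martinelli form. It is locally integrable, it is bounded on $|w|\geq\frac12$, and it satisfies $\cD U=1-[0]$ as a current \cite{A}. Let $\Gamma=\Gamma_{0,0}+\dotsb+\Gamma_{n,n}$ be a smooth vector-valued form with compact support, where subscripts denote bidegrees. The $(n,n)$ part of $\cD(U\wedge\Gamma)$ is exact, so
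\begin{equation}\label{eq:BM}
\Gamma_{0,0}(0)=\int\Gamma_{n,n}-\int(U\wedge\cD\Gamma)_{n,n}.
\end{equation}

We apply this with two matrix-valued forms. Set
\[
\alpha_t=\frac{\ii}{2\pi}\sum tF_{i\bar j}(tw)\,dw_i\wedge d\bar w_j,\qquad
\alpha_*=\frac{\ii}{2\pi}\sum A_{i\bar j}\,dw_i\wedge d\bar w_j,
\]
and define
\[
T=\sum_{q=0}^n\int_{0<t_1<\dotsb<t_q<1}\alpha_{t_1}\wedge\dotsb\wedge\alpha_{t_q}\,dt,\qquad
\gamma=\exp\bigl(\tfrac12(\alpha_*-A)\bigr).
\]
Define $\Psi:\Omega\to\End(W_0)$ by $(\gamma\wedge T)_{n,n}=\Psi^*\,d\mu_0$.

\begin{prop}\label{prop:reprod}
Assume only \eqref{eq:loc1}. Every smooth compactly supported section $\varphi$ of $W$ satisfies
\begin{equation}\label{eq:reprod}
\varphi(0)=\int\Psi^*\varphi\,d\mu_0+\int(U\wedge\gamma\wedge T)_{n,n-1}\wedge\nabla^{0,1}\varphi .
\end{equation}
\end{prop}

\begin{proof}
We have $\frac12(\alpha_*-A)=\cD\bigl(\frac{\ii}{4\pi}\sum A_{i\bar j}\bar w_j\,dw_i\bigr)$. This even form and all its powers are therefore killed by $\cD$, and so $\cD\gamma=0$.

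Let $\theta''_t$ be the pullback of $\sum\theta_{\bar j}\,d\bar w_j$ under $w\mapsto tw$, and put $\cD_t=\delta-\dbar-\theta_t''\wedge$. Then $\cD_0=\cD$ and $\cD_1=\delta-\nabla^{0,1}$. By \eqref{eq:gauge}, $\frac{d}{dt}\theta_t''=-\delta\alpha_t$. The Bianchi identity, pulled back by the same map, gives $\dbar\alpha_t+[\theta_t'',\alpha_t]=0$. Hence, as operators on forms,
\[
\cD_t\alpha_t-\alpha_t\cD_t=\delta\alpha_t=\tfrac{d}{dt}\cD_t .
\]
Let $T_t$ solve $\frac d{dt}T_t=T_t\wedge\alpha_t$ with $T_0=\Id$, so that $T_1=T$. The last identity says that $T_t\cD_tT_t^{-1}$ does not depend on $t$. Thus $\cD T=T\cD_1$ as operators, and
\[
\cD(\gamma\wedge T\varphi)=-\gamma\wedge T\wedge\nabla^{0,1}\varphi .
\]
Now take $\Gamma=\gamma\wedge T\varphi$ in \eqref{eq:BM}.
\end{proof}

The forms $\gamma$ and $T$ are bounded on the unit ball. Multiplying $\varphi$ by a cutoff function therefore gives the following estimate, whose constant does not depend on the rank.

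\begin{cor}\label{cor:point}
Assume only \eqref{eq:loc1}. Every smooth section $\varphi$ of $W$ satisfies
\[
|\varphi(0)|\leq C\Bigl(\|\varphi\|_{L^2(|w|<1)}+\sup_{|w|<1}|\nabla^{0,1}\varphi|\Bigr).
\]
\end{cor}

\begin{prop}\label{prop:Psi}
The coefficients of $\gamma\wedge T$ are $O_G(1)$. Moreover, $\Psi\sim PG$ for a universal series $P$ of dimension $2n$ with $P_0=D$.
\end{prop}

\begin{proof}
Since $\alpha_*$ is nilpotent, Duhamel's expansion is the finite sum
\[
\gamma=\sum_{q=0}^n2^{-q}\int e^{-s_0A/2}\alpha_*e^{-s_1A/2}\dotsm\alpha_*e^{-s_qA/2}\,ds_1\dotsm ds_q,
\]
with the integral taken over $s_i\geq0$, $\sum s_i=1$. Hence $\gamma=O_G(1)$, while $T$ is bounded.

The forms $\alpha_t$, $\alpha_*$, and $A$ are self-adjoint. So $\Psi\,d\mu_0=(T^\dagger\wedge\gamma)_{n,n}$, where $T^\dagger$ is $T$ with the order of the factors reversed. Expand $T^\dagger$ by \eqref{eq:Taylor}, and move the exponentials in $\gamma$ to the right by \eqref{eq:move}. In each error term the Gaussian factors multiply to $e^{-|w|^2/4}$, so we obtain $\Psi\sim PG$. The terms of weight zero in the expansions of $T^\dagger$ and $\gamma$ are $e^{\alpha_*/2}$ and $e^{\alpha_*/2}G$. Therefore $P_0\,d\mu_0=\alpha_*^n/n!=D\,d\mu_0$.
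\end{proof}

\section{Negligible Amplitudes}\label{sec:neg}

The kernel $\Psi$ reproduces holomorphic sections, but it is not holomorphic. A term $\sum_{j=1}^n\nabla_jY_j$ is orthogonal to holomorphic sections, up to boundary terms. We subtract such terms from $\Psi$ until it is holomorphic to high order.

\begin{lem}\label{lem:reduce}
Let $P$ be a universal polynomial of weight $m$. There are universal polynomials $S,R_1,\dotsc,R_n$ of weight $m$, with $S$ independent of $\bar w$, such that $P-S-\sum_j\cL_jR_j$ equals a universal series whose terms have weight greater than $m$.
\end{lem}

\begin{proof}
We use induction on the degree $e$ of $P$ in $\bar w$, and may assume that $P$ is homogeneous in $\bar w$. If $e=0$, take $S=P$. If $e\geq1$, let $H_{jl}$ be the cofactor of the entry $A_{j\bar l}$ in the matrix $(A_{i\bar j})$, with its factors written in some fixed order. Put
\begin{equation}\label{eq:R}
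R_j=-\frac1e\sum_lH_{jl}D^{-1}\partial_{\bar l}P .
\end{equation}
By Cramer's rule and Lemma \ref{lem:comm}, $\sum_j(\partial_jA)H_{jl}D^{-1}$ equals $\bar w_l$ up to terms of weight two. Euler's identity then gives $-\sum_j(\partial_jA)R_j=P$ up to terms of higher weight. By \eqref{eq:Lj}, $P-\sum_j\cL_jR_j$ equals $-\sum_j\partial_jR_j$ up to terms of higher weight. This polynomial has degree $e-1$ in $\bar w$, so the induction applies.
\end{proof}

\begin{lem}\label{lem:extend}
Let $S$ be a universal polynomial of weight $m$ that is independent of $\bar w$. There is a universal series $\widehat S=S+\sum_{l>m}\widehat S_l$ such that $\nabla^{0,1}(\widehat S_{<M}G)=O_G(\eps^M)$ for every $M$.
\end{lem}

\begin{proof}
Let $\mathcal N=\sum\bar w_j\partial_{\bar j}$. Write $\sum\bar w_j\theta_{\bar j}=\frac12A+\sum_{a\geq1}\rho_a$, where $\rho_a$ has weight $a$ and degree $a+2$. Since $A$ is linear in $\bar w$, we have $\mathcal NG=-\frac12GA$. So every formal power series $Y$ satisfies
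\begin{equation}\label{eq:radial}
\sum_j\bar w_j\nabla_{\bar j}(YG)=\Bigl(\mathcal NY+\tfrac12[A,Y]+\sum_{a\geq1}\rho_aY\Bigr)G .
\end{equation}
Put $\widehat S_m=S$ and $\widehat S_l=0$ for $l<m$. For $l>m$, define $\widehat S_l$ by
\begin{equation}\label{eq:recursion}
\mathcal N\widehat S_l=-\tfrac12[A,\widehat S_{l-2}]-\sum_{a\geq1}\rho_a\widehat S_{l-a},\qquad \widehat S_l\big|_{\bar w=0}=0 .
\end{equation}
This is possible because each monomial on the right contains some $\bar w_j$. By induction, the monomials of $\widehat S_l$ have degree at least $l-m$. So, for a given $W$, the series $\widehat S$ evaluates to a formal power series in $w$ and $\bar w$.

Consider the formal $(0,1)$-form $\eta=\nabla^{0,1}(\widehat SG)=\sum\eta_j\,d\bar w_j$. By \eqref{eq:radial} and \eqref{eq:recursion}, $\sum\bar w_j\eta_j=0$. Since $F$ has no $(0,2)$ part, $\nabla^{0,1}\eta=0$. Suppose that $\eta\neq0$, and let $\eta'$ be its nonzero homogeneous part of lowest degree. Then $\dbar\eta'=0$, and hence
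\[
0=\partial_{\bar l}\sum_j\bar w_j\eta'_j=(1+\mathcal N)\eta'_l\quad\text{for all }l.
\]
This forces $\eta'=0$, a contradiction. So $\eta=0$, which means that $\cL_{\bar j}\widehat S$ evaluates to the zero power series.

The term of weight $l$ in $\cL_{\bar j}\widehat S$ has only monomials of degree at least $l-m-1$. Each coefficient of the polynomial $(\cL_{\bar j}\widehat S)_{<M}$ is therefore the negative of a finite sum of coefficients of terms of weight at least $M$. The number of these terms does not depend on $W$, so the coefficient is $O(\eps^M)$. Lemma \ref{lem:Gauss} now gives
\[
\nabla_{\bar j}(\widehat S_{<M}G)=(\cL_{\bar j}\widehat S)_{<M}G+O_G(\eps^M)=O_G(\eps^M).\qedhere
\]
\end{proof}

Let $\chi(w)=\chi_0(\sqrt\eps\,w)$, where $\chi_0$ is a fixed real cutoff function that is compactly supported in the unit ball and equals $1$ for $|w|\leq\frac12$. On the support of $d\chi$ we have $4\eps|w|^2\geq1$. Hence $|d\chi|\cdot O_G(1)=O_G(\eps^M)$ for every $M$.

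\begin{thm}\label{thm:local}
There is a universal series $Q$ of dimension $2n$, with $Q_0=D$, that has the following property. For every $M$, the function $\sigma=\chi\,Q_{<M}G$ satisfies $\nabla^{0,1}\sigma=O_G(\eps^M)$, and
\begin{equation}\label{eq:approx}
\Bigl|f(0)-\int\sigma^*f\,d\mu_0\Bigr|\leq C\eps^M\|f\|_{L^2(\Omega)}
\end{equation}
for all holomorphic sections $f$ of $W$.
\end{thm}

\begin{proof}
Let $P^{(0)}$ be the series of Proposition \ref{prop:Psi}. Suppose that $P^{(m)}$ has been defined and has no terms of weight less than $m$. Apply Lemma \ref{lem:reduce} to its term of weight $m$, obtaining $S^{(m)}$ and $R_j^{(m)}$. Set
\[
P^{(m+1)}=P^{(m)}-\widehat{S^{(m)}}-\sum_j\cL_jR_j^{(m)} .
\]
After rewriting, this series has no terms of weight less than $m+1$. Define $Q=\sum_m\widehat{S^{(m)}}$. Then $Q_0=D$, and Lemma \ref{lem:extend} gives the bound on $\nabla^{0,1}\sigma$. With $R_j=\sum_{m<M}R_j^{(m)}$, Lemma \ref{lem:Gauss} gives
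\[
\Psi=Q_{<M}G+\sum_j\nabla_j(R_jG)+O_G(\eps^M).
\]

Now let $f$ be holomorphic, and take $\varphi=\chi f$ in \eqref{eq:reprod}. The second integral there is $O(\eps^M)\|f\|$ by Proposition \ref{prop:Psi}. The connection is unitary and $\nabla_{\bar j}f=0$, so $(\nabla_j(R_jG))^*f=\partial_{\bar j}\bigl((R_jG)^*f\bigr)$. Therefore
\[
\int\chi\,(\nabla_j(R_jG))^*f\,d\mu_0=-\int(\partial_{\bar j}\chi)\,(R_jG)^*f\,d\mu_0=O(\eps^M)\|f\| .
\]
This proves \eqref{eq:approx}.
\end{proof}

\section{Global Asymptotic Expansion}\label{sec:global}

We return to $X$, and assume that $V$ satisfies the hypotheses of Theorem \ref{thm:main} with $\eps\leq1$. Throughout this section we replace $\omega$ by $k\omega$. This divides $B_V$ and $D$ by $k^n$. Since $k^{-1/2}\leq\eps$, we now have
\begin{equation}\label{eq:scaled}
\Theta\geq\omega,\qquad|\nabla^aF|\leq C_a\eps^a,\qquad|\nabla^a\Rm|\leq C\eps^{a+2}.
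\end{equation}
The rescaled metrics have uniformly bounded geometry, because $k\geq1$.

To solve the $\dbar$-equation we need Nakano positivity. For symmetric powers, results of this kind are proved in \cite{LSY}. In our setting it comes from the following statement, which is proved in Appendix \ref{app:a}.

\begin{prop}\label{prop:Nakano}
Given $n$ and $C_0$, there is $\eta>0$ with the following property. Let $A_{i\bar j}$, $1\leq i,j\leq n$, be operators on a Hilbert space, of norm at most $C_0$, such that $\sum A_{i\bar j}\xi_i\bar\xi_j\geq|\xi|^2\Id$ for all $\xi\in\mathbb C^n$. If their commutators have norm at most $\eta$, then
\[
D\geq\tfrac12\Id\qquad\text{and}\qquad\sum\langle A_{i\bar j}v_i,v_j\rangle\geq\tfrac12\sum|v_i|^2\quad\text{for all vectors }v_1,\dotsc,v_n,
\]
where $D$ is defined as in Section \ref{sec:alg}.
\end{prop}

By the Ricci identity and \eqref{eq:scaled}, the components of $F$ in a unitary frame have commutators of norm $O(\eps^2)$. Also $\Ric_\omega=O(\eps^2)$. So we can choose $\eps_0$ such that, for $\eps\leq\eps_0$, we have $D\geq\frac12\Id$ and the curvature $\Theta+\Ric_\omega$ of $V\otimes K_X^{-1}$ is at least $\frac14\omega$ in the sense of Nakano. Let $\Pi$ be the orthogonal projection onto $H^0(X,V)$. H\"ormander's estimate for $(n,1)$-forms with values in $V\otimes K_X^{-1}$ \cite[Chapter VIII]{D} gives
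\begin{equation}\label{eq:Hormander}
\|\varphi-\Pi\varphi\|\leq C\|\dbar\varphi\|
\end{equation}
for all smooth sections $\varphi$ of $V$, with $C$ independent of $V$.

Next we choose charts. Fix $M$, a point $x\in X$, and a unitary frame of $T_xX$. Let $z$ be Bochner coordinates at $x$ for the original metric, adapted to this frame \cite{Bo}. This means that, up to an order as high as we wish, there is a K\"ahler potential equal to $|z|^2$ plus monomials of degree at least two in each of $z$ and $\bar z$. By compactness, we can define these charts on balls of a fixed radius, with uniform bounds on all derivatives of the metric.

Put $w=\sqrt k\,z$. If $\eps$ is small, the chart contains $\Omega$. The rescaled metric $(g_{i\bar j})$ is uniformly comparable to $\omega_0$ there, and its derivatives of order $a$ are $O(\eps^a)$. The map
\[
s\mapsto s\otimes(\partial_1\wedge\dotsb\wedge\partial_n)
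\]
identifies $V|_\Omega$ holomorphically with $W=(V\otimes K_X^{-1})|_\Omega$. It is an isometry from $L^2(d\mu)$ to $L^2(d\mu_0)$. It changes pointwise norms by the bounded factor $(\det g)^{1/2}$, which equals $1$ at $x$. The curvature form of $W$ is $\Theta+\Ric_\omega$. Hence $W$ satisfies \eqref{eq:loc1}, with new constants, and also \eqref{eq:loc2} when $\eps$ is small. We regard the function $\sigma$ of Theorem \ref{thm:local}, extended by zero, as a section of $\Hom(V_x,V)$ over $X$.

\begin{thm}\label{thm:C0}
If $\eps$ is sufficiently small in terms of $M$, then $|K_V(y,x)-\sigma(y)|\leq C\eps^M$ for all $y\in X$. In particular, $B_V(x)=Q_{<M}(0)+O(\eps^M)$.
\end{thm}

\begin{proof}
Let $v\in V_x$ be a unit vector, and put $\varphi=K_V(\cdot,x)v-\sigma v$. For $f\in H^0(X,V)$ we have $(f,K_V(\cdot,x)v)=\langle f(x),v\rangle$. So \eqref{eq:approx} gives $|(f,\varphi)|\leq C\eps^M\|f\|$, that is, $\|\Pi\varphi\|\leq C\eps^M$. The form $\dbar\varphi=-\dbar(\sigma v)$ is $O(\eps^M)$ both uniformly and in $L^2$. By \eqref{eq:Hormander}, $\|\varphi\|\leq C\eps^M$. Corollary \ref{cor:point}, applied in a chart centered at $y$, now gives $|\varphi(y)|\leq C\eps^M$.
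\end{proof}

To differentiate this expansion, we only need a crude bound on the derivatives of $B_V$.

\begin{lem}\label{lem:crude}
For every $p$ we have $|\nabla^pB_V|\leq C$ on $X$.
\end{lem}

\begin{proof}
Let $f\in H^0(X,V)$ and $u_a=|\nabla^af|^2$. Since $f$ is holomorphic, $\nabla^*\nabla f$ is a constant multiple of $(\Lambda F)f$. Commuting derivatives, we find that $\nabla^*\nabla\nabla^af$ is a fixed sum of contractions of $\nabla^bf$ with $\nabla^{a-b}F$ and $\nabla^{a-b}\Rm$, for $b\leq a$. By \eqref{eq:scaled}, the Laplace--Beltrami operator satisfies
\[
\Delta u_a\geq u_{a+1}-C(u_0+\dotsb+u_a).
\]
Integrating over $X$ gives $\int u_a\,d\mu\leq C\|f\|^2$, by induction on $a$. The scalar function $u=u_0+\dotsb+u_p$ satisfies $\Delta u\geq-Cu$. The mean value inequality on balls of a fixed radius therefore gives $u\leq C\|f\|^2$ on $X$.

Let $\mathrm{ev}$ be the evaluation map, viewed as a section of $\Hom(H^0(X,V),V)$. We have shown that $\nabla^a\mathrm{ev}$ is bounded in operator norm for $a\leq p$. Since $B_V=\mathrm{ev}\circ\mathrm{ev}^*$, the lemma follows from the Leibniz rule.
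\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first define the $b_j$. The polynomial $Q_m(0)$ has dimension $2n$ and weight $m$. The dimension and the weight of each symbol have the same parity, so $Q_m(0)=0$ for odd $m$.

Give the components of $\nabla^aF(x)$ weight $a$ and dimension $a+2$. Give those of $\nabla^a\Rm(x)$ weight and dimension $a+2$. In Bochner coordinates, the Taylor coefficients of $g_{i\bar j}$ of order $a$ are fixed polynomials of weight $a$ in the components of the derivatives of $\Rm$ at $x$. (Each equals a derivative of $\Rm$ up to a constant factor and a polynomial in coefficients of lower order.) So the symbol $A_{i\bar j;I}$ of $W$ is a fixed polynomial in the components of the $\nabla^aF(x)$ and $\nabla^a\Rm(x)$. Its terms have dimension $|I|+2$ and weight $|I|$ or $|I|+2$.

Likewise, the endomorphism $D_W$ attached to $W$ differs from $D(x)$ by terms of dimension $2n$ and positive even weight. We expand $D_W^{-1}$ in a Neumann series around $D(x)^{-1}$. Substitute all of this into $\sum_mQ_m(0)$, and let $b_j$ be the sum of the terms of weight $2j$. It does not depend on $M$. Theorem \ref{thm:C0} gives, for every $N$ and for small $\eps$,
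\begin{equation}\label{eq:C0}
|B_V-b_0-\dotsb-b_N|\leq C\eps^{2N+2}.
\end{equation}

This holds for each unitary frame at $x$, so we may average $b_j$ over $U(n)$. It then defines a smooth section of $\End V$. Its degree in $F$ is half the difference between its dimension and its weight, which is $n-j$. A covariant derivative raises the weight by one, so \eqref{eq:scaled} gives
\begin{equation}\label{eq:bj}
|\nabla^pb_j|\leq C\eps^{2j+p}.
\end{equation}

Put $Y_N=B_V-b_0-\dotsb-b_N$. By Lemma \ref{lem:crude} and \eqref{eq:bj}, all derivatives of $Y_N$ are bounded for $\eps\leq\eps_0$. It therefore suffices to estimate $\nabla^pY_N$ when $\eps$ is small in terms of $N$ and $p$. Every $\End V$-valued tensor $Y$ on $X$ satisfies
\[
\sup|\nabla Y|^2\leq C\sup|Y|\cdot\sup|\nabla^2Y| ,
\]
with $C$ independent of $V$. This is Landau's inequality on $\mathbb R$, applied to the matrix entries of $Y$ in parallel frames along geodesics. Using it $p$ times, starting from \eqref{eq:C0}, we get
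\[
|\nabla^pY_{N'}|\leq C\eps^{(2N'+2)/2^p}\quad\text{for every }N'.
\]
Choose $N'>N$ such that the exponent is at least $2N+2+p$. Since $Y_N=Y_{N'}+b_{N+1}+\dotsb+b_{N'}$, \eqref{eq:bj} gives $|\nabla^pY_N|\leq C\eps^{2N+2+p}$.

Finally, we return to the original metric. The sections $B_V$ and $b_j$ are multiplied by $k^n$, because $b_j$ has dimension $2n$. The norm of a $p$-th derivative is multiplied by a further $k^{p/2}$. As $\eps^pk^{p/2}=\ell^p$, we obtain the stated estimates. The formulas \eqref{eq:b01} are Proposition \ref{prop:b}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
The $a$-th derivative of the curvature of $E^{\otimes k}$ is a sum of $k$ copies of $\nabla^aF_E$, each acting on one factor. If $\Theta_E\geq c\,\omega$ with $c>0$, then $E^{\otimes k}$ satisfies $\Theta\geq ck\omega$ and $|\nabla^aF|\leq k\sup|\nabla^aF_E|$. These bounds pass to parallel subbundles. Apply Theorem \ref{thm:main} with $ck$ in place of $k$ and $\ell=1$.
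\end{proof}

\section{Sharpness}

For line bundles, the first part of Theorem \ref{thm:sharp} is close to Berman's local holomorphic Morse inequality \cite{Be}, and we use a similar localization.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Rescale and choose a chart at $x$ as in Section \ref{sec:global}. Then \eqref{eq:loc1} holds, but we do not assume \eqref{eq:loc2}. Let $r\geq2$ be a constant to be chosen, and suppose that $\eps^{-1/2}>r$. Put
\[
J=\int_{|w|<r}G^2\,d\mu_0\in\End(V_x),
\]
and let $\tau$ be the largest eigenvalue of $J$, with unit eigenvector $v$.

On the ball $|w|\leq r$, the functions $G$ and $G^{-1}$ are bounded by a constant $C_r$. Duhamel's formula, \eqref{eq:Ricci}, and \eqref{eq:Taylor} give $|\nabla^{0,1}G|\leq C_r\eps$ there. Let $f\in H^0(X,V)$ have norm one. It is uniformly bounded by Corollary \ref{cor:point}, so $\psi=G^{-1}f$ satisfies $|\dbar\psi|\leq C_r\eps$. By the Cauchy--Pompeiu formula, the mean of $\psi$ over the circle $\{e^{\ii t}w\}$ differs from $\psi(0)=f(0)$ by at most $C_r\eps$. Since $G$ is constant on these circles,
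\[
\Bigl|Jf(0)-\int_{|w|<r}Gf\,d\mu_0\Bigr|\leq C_r\eps .
\]
Pairing with $v$ and using the Cauchy--Schwarz inequality gives $\tau|\langle f(0),v\rangle|\leq\tau^{1/2}+C_r\eps$. The supremum of $|\langle f(0),v\rangle|^2$ over all such $f$ is $\langle B_V(x)v,v\rangle$, which is at least $c$. Therefore
\begin{equation}\label{eq:tau}
c^{1/2}\leq\tau^{-1/2}+C_r\eps\,\tau^{-1}.
\end{equation}

Suppose that $A(w)\geq r^{-2}|w|^2\Id$ fails for some $w$. Then, for some unit vector $v'$, the Hermitian form $a(w)=\langle A(w)v',v'\rangle$ has an eigenvalue less than $r^{-2}$. Its other eigenvalues are at most $C$. After a unitary change of coordinates, $a\leq1+C$ on the set where $|w_1|<r/2$ and $|(w_2,\dotsc,w_n)|<1$. Jensen's inequality gives $\langle G^2v',v'\rangle\geq e^{-a}$. Hence $\tau\geq c_1r^2$, with $c_1>0$ independent of $r$. If we first take $r$ large and then $\eps$ small, this contradicts \eqref{eq:tau}.

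So $\Theta+\Ric_\omega\geq r^{-2}\omega$ at $x$ in the rescaled metric. As $\Ric_\omega=O(\eps^2)$, we may take $c'=r^{-2}/2$.

For the last assertion, note that $\Sym^kE$ satisfies \eqref{eq:hyp} with $\ell=1$ for any smooth metric on $E$. If $\Sym^kE$ is Griffiths-positive, then so is $E$, as one sees by evaluating the curvature on vectors $v^k$. The converse follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $X$ be an abelian surface with a flat K\"ahler metric and a positive line bundle $L$. Three general sections of $L^3$ define a holomorphic map $\pi:X\to\mathbb P^2$ with $\pi^*\mathcal O(1)=L^3$. The bundle $T_{\mathbb P^2}(-1)$ is a quotient of a trivial bundle, so it has a Griffiths-semipositive metric. Its Chern character is $2+H-H^2/2$, where $H$ is the hyperplane class. Hence $V_1=\pi^*(T_{\mathbb P^2}(-1))\otimes L$ is Griffiths-positive, and
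\[
\int_X\ch_2(V_1)=\Bigl(-\frac92+3+1\Bigr)\int_Xc_1(L)^2<0 .
\]

Let $V_m$ be the pullback of $V_1$ under multiplication by $m$. Then $\Theta\geq c_0m^2\omega$ and $|\nabla^aF|\leq C_a'm^{a+2}$, with constants independent of $m$. So the hypotheses hold with $k=c_0m^2$ and $\ell=\sqrt k$. By Chern--Weil theory,
\[
\int_X\tr b_0\,d\mu=\int_X\ch_2(V_m)=m^4\int_X\ch_2(V_1),
\]
whereas $\tr B_{V_m}\geq0$. The rank is two, so $\sup|B_{V_m}-b_0|\geq ck^2$ for some $c>0$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:Nakano}}\label{app:a}

The hypothesis implies that $A_{i\bar j}^*=A_{j\bar i}$. So $D$ and the block operator $\mathbf A:(v_i)_i\mapsto(\sum_iA_{i\bar j}v_i)_j$ are self-adjoint. Suppose that the proposition is false. Then there are counterexamples $A^{(m)}_{i\bar j}$, on Hilbert spaces $\mathcal H_m$, whose commutators tend to zero in norm.

Consider the $C^*$-algebra of bounded sequences of operators on the $\mathcal H_m$, modulo sequences that tend to zero in norm. The classes $a_{i\bar j}$ of our sequences commute, and $a_{i\bar j}^*=a_{j\bar i}$. They generate a commutative unital $C^*$-algebra, which is $C(\Sigma)$ for a compact space $\Sigma$.

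Positivity is preserved by $*$-homomorphisms. So, at each point of $\Sigma$, $(a_{i\bar j})$ is a Hermitian matrix whose eigenvalues are at least $1$. The class of $(D^{(m)})$ is the determinant of this matrix, and the class of $(\mathbf A^{(m)})$ in $M_n(C(\Sigma))$ is its transpose. Both are therefore at least $1$. It follows that the negative parts of $D^{(m)}-\Id$ and $\mathbf A^{(m)}-\Id$ tend to zero in norm. For large $m$ this contradicts the choice of the $A^{(m)}_{i\bar j}$. \qed

\section{Computing $b_0$ and $b_1$}\label{app:b}

A universal polynomial of weight $2$ may equal one of weight $4$, so the $b_j$ are not unique. We may move such terms from $b_1$ to later coefficients without affecting the proof of Theorem \ref{thm:main}.

We will use the following classical formula \cite{Lu,W,BBS}. Let $L$ be a positive line bundle with curvature form $\Theta_L$, and let $L'$ be a Hermitian holomorphic line bundle. If $\Theta_L$ is used as the K\"ahler form, then
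\begin{equation}\label{eq:classical}
B_{L'\otimes L^k}=k^n+\bigl(\tfrac12\Scal_{\Theta_L}+\Lambda_{\Theta_L}\Theta_{L'}\bigr)k^{n-1}+O(k^{n-2}),
\end{equation}
where $\Scal=\Lambda\Ric$.

\begin{lem}\label{lem:Q2}
In the setting of Section \ref{sec:alg}, regard $D=\Theta^n/\omega_0^n$ as a section of $\End W$, and put
\[
\beta=\frac n2\,\frac{\ii\,\nabla^{1,0}(D^{-1}\nabla^{0,1}D)\wedge\Theta^{n-1}}{\omega_0^n}(0).
\]
Then $Q_2(0)-\beta$ equals a universal polynomial of weight $4$.
\end{lem}

\begin{proof}
Let the symbols commute and put $D^{-1}=1/\det(A_{i\bar j})$. Then $Q_2(0)-\beta$ becomes a function $Z=Z_1+Z_2$. Here $Z_1$ is quadratic in the symbols with $|I|=1$, $Z_2$ is linear in those with $|I|=2$, and the coefficients are rational in the $A_{i\bar j}$.

For every $W$, the symbols with $|I|=1,2$ satisfy the following linear relations. The Bianchi identities $\nabla_lF_{i\bar j}=\nabla_iF_{l\bar j}$ and $\nabla_{\bar l}F_{i\bar j}=\nabla_{\bar j}F_{i\bar l}$ hold, together with their first derivatives. In addition, by \eqref{eq:Ricci},
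\begin{equation}\label{eq:anti}
[\nabla_i,\nabla_{\bar j}]F_{i'\bar j'}+[\nabla_{i'},\nabla_{\bar j'}]F_{i\bar j}=0 .
\end{equation}
Let $\mathcal J$ be the complex vector space of numerical values of these symbols that satisfy these relations. We claim that $Z$ vanishes on $\mathcal J$ whenever $(A_{i\bar j})$ is a positive Hermitian matrix. Such matrices are Zariski dense. So the claim implies that $Z$ lies in the ideal generated by the linear relations, and then Lemma \ref{lem:comm} completes the proof.

Once the symbols commute, the construction of $Q_0,Q_1,Q_2$ is covariant under linear changes of the coordinates $w$. This is clear for the expansion of $\Psi$, for \eqref{eq:Ricci}, and for \eqref{eq:recursion}. It holds for \eqref{eq:R} because $H_{jl}D^{-1}$ becomes the inverse matrix of $(A_{i\bar j})$. The reorderings of factors in Lemma \ref{lem:reduce} need not be covariant. However, they are not needed in weight zero, where $P_0=D$, so they first contribute in weight three. Thus $Z$ transforms as a density, and we may assume that $A_{i\bar j}=\delta_{ij}$.

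Now $Z_2$ is a $U(n)$-invariant linear form, so it is a combination of the four complete traces
\[
\sum\nabla_i\nabla_{\bar i}F_{j\bar j},\qquad\sum\nabla_i\nabla_{\bar j}F_{j\bar i},\qquad
\sum\nabla_{\bar i}\nabla_iF_{j\bar j},\qquad\sum\nabla_{\bar j}\nabla_iF_{j\bar i}.
\]
On $\mathcal J$, the Bianchi identities show that the first two agree and that the last two agree. The first and third agree by \eqref{eq:anti}. So $Z|_{\mathcal J}$ depends only on the first derivatives and on one trace. These data can be prescribed freely by taking $F_{i\bar j}=\partial_i\partial_{\bar j}\phi$, where $\phi-|w|^2$ is a complex polynomial with terms of degrees three and four. As $Z$ is polynomial in the coefficients of $\phi$, it is enough to treat real $\phi$ close to $|w|^2$.

Such a $\phi$ is a local weight of a positive line bundle $L$ on an abelian variety with a flat metric $\omega$. To see this, start from a metric on $L$ with curvature $\omega$ and perturb it near one point. Let $D=\Theta_L^n/\omega^n$. At that point, Theorem \ref{thm:C0} and homogeneity give
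\[
B_{L^k}=Dk^n+Q_2(0)k^{n-1}+O(k^{n-2}).
\]
On the other hand, apply \eqref{eq:classical} with $L'$ the trivial bundle with the metric $D^{-1}$. Then $B_{L^k}=D\,B_{L'\otimes L^k}$, and
\[
\Lambda_{\Theta_L}\Theta_{L'}=-\Scal_{\Theta_L}=\Lambda_{\Theta_L}\ii\,\partial\dbar\log D .
\]
So the coefficient of $k^{n-1}$ in $B_{L^k}$ is $\frac12D\,\Lambda_{\Theta_L}\ii\,\partial\dbar\log D=\beta$. This proves the claim.
\end{proof}

\begin{prop}\label{prop:b}
The coefficients in Theorem \ref{thm:main} can be chosen so that \eqref{eq:b01} holds.
\end{prop}

\begin{proof}
Use the chart and the bundle $W$ of Section \ref{sec:global}. As a function on $\Omega$,
\[
D_W=\det g\cdot\frac{(\Theta+\Ric_\omega)^n}{\omega^n}.
\]
At the origin we have $\det g=1$, $d(\det g)=0$, and $\ii\,\partial\dbar\log\det g=-\Ric_\omega$. Thus $Q_0=D_W(0)$ contributes $D$ in weight zero and $n\Ric_\omega\wedge\Theta^{n-1}/\omega^n$ in weight two. By Lemma \ref{lem:Q2}, we may take the contribution of $Q_2(0)$ in weight two to be
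\[
\frac n2\,\frac{\bigl(\ii\,\nabla^{1,0}(D^{-1}\nabla^{0,1}D)-\Ric_\omega\bigr)\wedge\Theta^{n-1}}{\omega^n}.
\]
Adding the two terms of weight two gives \eqref{eq:b01}. These expressions are $U(n)$-invariant, so averaging does not change them.
\end{proof}

As a check, the Bianchi identity shows that $\tr\bigl(\nabla^{1,0}(D^{-1}\nabla^{0,1}D)\wedge\Theta^{n-1}\bigr)$ is exact. Hence
\[
\int_X\tr(b_0+b_1)\,d\mu=\int_X\Bigl(\ch_n(V)+\tfrac12c_1(X)\ch_{n-1}(V)\Bigr),
\]
and these are the first two terms of the Hirzebruch--Riemann--Roch formula for $\int_X\tr B_V\,d\mu=\dim H^0(X,V)$.

\end{document}
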